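\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Ham}{\mathcal H}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\bangle}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\dd}{\mathsf d}
\newcommand{\g}{\mathbf g}
\newcommand{\Av}{\mathcal A_T}

\title{The Boltzmann equation with large potentials and no confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the hard sphere Boltzmann equation in $\R^3$ with a smooth bounded external potential of arbitrary size, so that the equilibrium has infinite mass. We prove that this equilibrium is nonlinearly asymptotically stable, without any decay of the force at infinity. For short range forces, and for Newtonian tails of any strength, integrable perturbations decay at the optimal rate $t^{-3/4}$.
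\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We investigate how a rarefied gas that fills the whole space returns to equilibrium under an external force which is strong but does not confine it.

\medskip The model is the \emph{Boltzmann equation for hard spheres}
\begin{equation}\label{eq:B}
\partial_tF+v\cdot\nabla_xF-\nabla V\cdot\nabla_vF=Q(F,F)\,,\qquad(x,v)\in\R^3\times\R^3\,,
\end{equation}
where
\[
Q(F,F)=\iint_{\R^3\times\mathbb S^2}|v-v_*|\,\big(F(v')\,F(v_*')-F(v)\,F(v_*)\big)\,dv_*\,d\sigma
\]
and $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\,\sigma$. In the first part, our only assumption is
\[
{\bf(H1)}\quad V\in C^3(\R^3)\ \text{is bounded, together with its derivatives up to order }3\,.
\]
The equilibrium $\M=e^{-V(x)}M(v)$, with $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, is then not integrable. We write $F=\M+\sqrt\M\,f$. The $\rL^2$ norm is denoted by $\|\cdot\|$, the norm of $\rL^r(dx;\rL^2(dv))$ by $\|\cdot\|_r$, and with $\bangle v=\sqrt{1+|v|^2}$ we set
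\[
X(t):=\sup_{x,v}\,\bangle v^4\,|f(t,x,v)|\,.
\]
Solutions are understood in the mild sense, that is, along characteristics.

\begin{theorem}\label{thm:stab}
Assume {\rm(H1)}. There are $\eps_0>0$ and $C>0$, depending only on the $C^3$ norm of $V$, with the following property. If $F_0=\M+\sqrt\M\,f_0\ge0$ and $\eps:=\|f_0\|+X(0)\le\eps_0$, then \eqref{eq:B} has a global nonnegative solution with initial datum $F_0$ such that
\[
\forall\,t\ge0\,,\quad\|f(t)\|\le C\,\eps\quad\text{and}\quad X(t)\le C\,\eps\,(1+t)^{-\frac14}\,.
\]
It is the only solution with $\sup_tX(t)\le C\,\eps_0$. Moreover, $\int_0^\infty X^2\,dt\le C\,\eps^2$ and $\lim_{t\to\infty}\|f(t)\|=0$.
\end{theorem}

Only the perturbation is small. The potential may have deep wells, it may be periodic or have no structure at all, and nothing is required of its Hamiltonian flow. We do not claim that the exponent $1/4$ is optimal. Section~\ref{Sec:bounded} contains the proof.

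\medskip In the second part we determine the exact rate in $\rL^2$ when
\[
{\bf(H2)}\quad\nabla V-\kappa\,\frac x{|x|^3}\in\rL^q(\R^3)\quad\text{for some }\kappa\in\R\text{ and }q\in[1,\tfrac32)\,.
\]
The value $\kappa=0$ corresponds to \emph{short range forces}, for instance $|\nabla V|=O(|x|^{-2-\delta})$ with $\delta>0$. The case $\kappa\neq0$ includes the gravitational or Coulomb potential of any smooth, compactly supported density. Such a \emph{Newtonian tail} is critical, since the force $|x|^{-2}$ scales like the diffusion.

\begin{theorem}\label{thm:rate}
Assume {\rm(H1)}--{\rm(H2)} and let $f$ be given by Theorem~\ref{thm:stab}. If $\|f_0\|_1$ is finite, then there is a constant $C>0$ such that
\[
\forall\,t\ge0\,,\quad\|f(t)\|+X(t)\le C\,(1+t)^{-\frac34}\,.
\]
\end{theorem}

There is no restriction on the size of $\kappa$, of the $\rL^q$ norm in (H2), or of $\|f_0\|_1$. Under (H1)--(H2), $V$ has a limit $V_\infty$ at infinity. The rate is attained unless one combination of the mass and the energy of the perturbation vanishes.

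\begin{theorem}\label{thm:lower}
In the setting of Theorem~\ref{thm:rate}, assume that
\[
\Theta:=\iint_{\R^3\times\R^3}\Big(\tfrac12\,|v|^2+V-V_\infty-\tfrac52\Big)\,(F_0-\M)\,dx\,dv\neq0\,.
\]
Then $\liminf_{t\to\infty}t^{3/4}\,\|f(t)\|>0$.
\end{theorem}

These two results are proved in Section~\ref{Sec:optimal}. Let us place them in the literature. When $V=0$, stability and the rate $t^{-3/4}$ go back to Ukai~\cite{Ukai} and to Nishida and Imai~\cite{NI}, and rest on the spectral analysis of Ellis and Pinsky~\cite{EP}. For \emph{small} potentials, global solutions and a first rate were obtained by Ukai, Yang and Zhao~\cite{UYZ1,UYZ2}. Duan, Ukai, Yang and Zhao~\cite{DUYZ} reached the optimal rate under smallness and decay conditions on the force; see also the recent work~\cite{DN} on small time-periodic forces. \emph{Large} potentials were treated by Kim~\cite{Kim} on the torus, where the mass is finite and the decay is exponential; see also~\cite{WW}. The papers~\cite{DUYZ} and~\cite{Kim} are the closest to ours. To our knowledge, neither stability nor a decay rate was known for~\eqref{eq:B} with a large bounded potential in the whole space. \emph{Confining} potentials lead to a different problem, with an integrable equilibrium, for which we refer to~\cite{CDHMMS,CHJ,HJL}.

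Our strategy comes from the work of Bouin, Dolbeault and Schmeiser~\cite{BDS} on linear kinetic equations with one conservation law and a logarithmic potential, which builds on~\cite{DMS,BDMMS}. It has three steps. A \emph{hypocoercivity estimate} controls the microscopic part of the solution and a gradient of its macroscopic part. An \emph{inequality of Nash type}~\cite{Nash}, adapted to the scale invariant tail of the potential, bounds the norm by this dissipation and by a moment. The \emph{moment} is not conserved and is estimated separately. None of these steps asks for a small potential.

Each step has to be rebuilt for~\eqref{eq:B}. There are five conservation laws, so that the functional of~\cite{DMS} does not apply, and we use a Korn inequality in space and time which holds for every bounded Lipschitz potential. Perturbations have no sign and are carried away by sound waves, so that we measure moments on the Fourier side. Finally, a Newtonian tail couples velocity and temperature in a Boussinesq system, for which we prove a Hardy--Nash inequality at every value of the coupling constant.

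Several other tools are borrowed. The macroscopic equations and the passage from $\rL^2$ to $\rL^\infty$ are due to Guo~\cite{Guo04,Guo10}, and the latter was adapted to curved characteristics in~\cite{Kim}. Korn inequalities entered kinetic theory with~\cite{DV}, and space-time Poincar\'e inequalities in negative norms with~\cite{AAMN}. Low frequency norms are used as in~\cite{Sch,SS}, and the dispersion of viscous sound waves as in~\cite{HZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay estimates for a bounded potential}\label{Sec:bounded}

Here we prove Theorem~\ref{thm:stab}. The constants implied by $\lesssim$ depend only on the $C^3$ norm of $V$.

\subsection{Notations and classical estimates}\label{Sec:notations}

Let $\op T=v\cdot\nabla_x-\nabla V\cdot\nabla_v$ and $\Ham=\frac12|v|^2+V$. The characteristics $s\mapsto(x_s,v_s)(x,v)$ preserve Lebesgue's measure and $\Ham$, hence $\bangle{v_s}\approx\bangle v$. Equation~\eqref{eq:B} reads
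\begin{equation}\label{eq:f}
\partial_tf+\op Tf+e^{-V}\op Lf=e^{-V/2}\,\Gamma(f,f)\,,
\end{equation}
where $\Gamma$ is the symmetric bilinear map with $\Gamma(f,f)=M^{-1/2}Q(\sqrt Mf,\sqrt Mf)$, and $\op L=-2\,\Gamma(\sqrt M,\cdot)$. We write $(f,g)=\int fg\,dv$, without complex conjugation, and $|\cdot|_2$ for the norm of $\rL^2(dv)$. Let $\Pi$ be the orthogonal projection onto $\mathrm{Ker}\,\op L=\mathrm{Span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt M$, and $f^\perp=f-\Pi f$.

The following facts are classical, see~\cite{Gla,Guo10,UY}. The operator $\op L=\nu-\op K$ is self-adjoint, $\nu(v)\approx\bangle v$, $\nabla\nu$ is bounded, $(\op Lf,f)\gtrsim|\nu^{1/2}f^\perp|_2^2$ for real $f$, and $\Pi\Gamma=0$. The explicit kernel $\op k$ of $\op K$ satisfies, for some $c>0$,
\begin{equation}\label{kernel}
|\op k(v,u)|\lesssim\frac{e^{-c|v-u|^2}}{|v-u|}\,,\quad|\nabla_v\op k(v,u)|\lesssim\bangle v\,\frac{e^{-c|v-u|^2}}{|v-u|^2}\,,\quad\int|\op k(v,u)|\,\frac{\bangle v^4}{\bangle u^4}\,du\lesssim\frac1{\bangle v}\,.
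\end{equation}
In particular $\op K$ and $\bangle v^{-1}\nabla_v\op K$ are bounded on $\rL^2(dv)$. Both the gain part $\Gamma^+$ and the loss part of $\Gamma$ obey
\begin{align}
\sup_v\bangle v^3|\Gamma(f,g)|&\lesssim\sup_v\bangle v^4|f|\;\sup_v\bangle v^4|g|\,,\label{Gamma1}\\
|\nu^{-\alpha}\,\Gamma(f,g)|_2&\lesssim|\nu^{1-\alpha}f|_2\,|g|_2+|f|_2\,|\nu^{1-\alpha}g|_2\,,\qquad\alpha=\tfrac12,\,1\,.\label{Gamma2}
\end{align}

Let $E(t):=\|f(t)\|^2+X(t)^2$. We recall the construction of local solutions. Starting from $f^0=0$, solve
\[
(\partial_t+\op T+\nu_n)\,f^{n+1}=e^{-V}\op Kf^n+e^{-V/2}\,\Gamma^+(f^n,f^n)\,,\qquad f^{n+1}(0)=f_0\,,
\]
where $\nu_n$ is the collision frequency of $F^n=\M+\sqrt\M f^n$. This amounts to $(\partial_t+\op T+\nu_n)F^{n+1}=Q^+(F^n,F^n)$, so that $F^n\ge0$ for all $n$. As long as $\bangle v^4|f^n|\le\delta$ with $\delta$ small, we have $\nu_n\gtrsim\nu$. By~\eqref{kernel} and~\eqref{Gamma1}, the scheme is then Lipschitz in the weighted sup norm on $[0,T_1]$, with constant $O(T_1+\delta)$. By~\eqref{Gamma2}, we also have $\frac d{dt}\|f^{n+1}\|^2+c\,\|\nu^{1/2}f^{n+1}\|^2\lesssim\|f^n\|^2$. Hence, for small $E(0)$, there is a nonnegative solution on a fixed interval $[0,T_1]$, with $E\lesssim E(0)$ and $\nu^{1/2}f\in\rL^2(dt\,dx\,dv)$. The same Lipschitz estimate gives uniqueness among solutions for which $X$ is small.

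\subsection{An integrated hypocoercivity estimate}

Let us write
\[
\Pi f=(a+b\cdot v+c\,\Ham)\,\sqrt\M\,,\qquad h=(a,b,c)\,.
\]
Since $V$ is bounded, $|h|\approx|\Pi f|_2$. With $\Lambda$ the Fourier multiplier $|\xi|/\bangle\xi$ in the variable $x$, we define the \emph{dissipation}
\[
\op D[f]:=\|\nu^{1/2}f^\perp\|^2+\|\Lambda h\|^2\,.
\]
It controls the frequencies $|\xi|\ge1$ of $h$ in $\rL^2$. It controls the remaining ones in $\rL^\infty$, because $|\xi|^{-1}\in\rL^2_{\rm loc}(\R^3)$. Therefore
\begin{equation}\label{uloc}
\sup_{y\in\R^3}\int_{|x-y|\le1}|f(x,\cdot)|_2^2\,dx\lesssim\op D[f]\,.
\end{equation}
The next inequality is the reason why $V$ can be large. It is proved in Appendix~\ref{App:Korn}.

\begin{lemma}\label{lem:Korn}
For $h=(a,b,c)\in\rL^2(\R_t\times\R^3_x)$, let
\[
r_1=\nabla c\,,\quad r_2=\partial_tc\;\mathrm{Id}+\nabla b+\nabla b^{\,T}\,,\quad r_3=\partial_tb+\nabla a\,,\quad r_4=\partial_ta-\nabla V\cdot b\,.
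\]
Then, with all norms taken in $\rH^{-1}(\R^4)$,
\[
\|\partial_tc\|_{\rH^{-1}}\lesssim\|r_2\|_{\rH^{-1}}\quad\text{and}\quad\|\nabla_{t,x}h\|_{\rH^{-1}}\lesssim\textstyle\sum_{i=1}^4\|r_i\|_{\rH^{-1}}\,.
\]
\end{lemma}

\begin{proposition}\label{prop:hypo}
Let $f$ solve $\partial_tf+\op Tf+e^{-V}\op Lf=S$ on $[t_1,t_2]$, with $\Pi S=0$, and assume that $f(t_1)$, $\nu^{1/2}f$ and $\nu^{-1/2}S$ are square integrable. Then
\begin{multline*}
\sup_{[t_1,t_2]}\|f\|^2+\int_{t_1}^{t_2}\op D[f]\,dt+\int_{t_1\le t\le t_2-1}\|f(t+1)-f(t)\|^2\,dt\\
\lesssim\|f(t_1)\|^2+\int_{t_1}^{t_2}\|\nu^{-1/2}S\|^2\,dt\,.
\end{multline*}
\end{proposition}

\begin{proof}
Call $B^2$ the right hand side. The energy identity and $\Pi S=0$ give
\[
\sup_{[t_1,t_2]}\|f\|^2+\int_{t_1}^{t_2}\|\nu^{1/2}f^\perp\|^2\,dt\lesssim B^2\,.
\]
We extend $f$ and $S$ by zero to all times. In the sense of distributions,
\[
(\partial_t+\op T)\,\Pi f=-(\partial_t+\op T)f^\perp-e^{-V}\op Lf^\perp+S+\delta_{t_1}f(t_1)-\delta_{t_2}f(t_2)\,.
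\]
After integration against a function of $C_c^\infty(\R^3_v)$, the right hand side is $O(B)$ in $\rH^{-1}(\R^4)$. Since $\op T\Ham=0$, the left hand side is $\sqrt\M$ times the polynomial
\[
(r_4+V\,\partial_tc)+(r_3+V\,r_1)\cdot v+\tfrac12\,v\cdot r_2\,v+\tfrac12\,|v|^2\,r_1\cdot v\,.
\]
Suitable test functions isolate its thirteen coefficients. Multiplication by $V$ or $e^{V/2}$ is bounded on $\rH^{-1}$. Thus $r_1$ and $r_2$, then $\partial_tc$, and then $r_3$ and $r_4$ are $O(B)$ in $\rH^{-1}$. If $\zeta=(\omega,\xi)$ is the variable dual to $(t,x)$, Lemma~\ref{lem:Korn} yields
\[
\int_{\R^4}\frac{|\zeta|^2}{\bangle\zeta^2}\,|\hat h|^2\,d\zeta\lesssim B^2\,.
\]
It remains to notice that $|\xi|/\bangle\xi+|e^{i\omega}-1|\lesssim|\zeta|/\bangle\zeta$.
\end{proof}

\subsection{Estimates in \texorpdfstring{$\rL^\infty$}{L-infinity}}

Characteristics issued from one point may focus, but only during a small fraction of the time. The following form of this fact is proved in Appendix~\ref{App:char}.

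\begin{lemma}\label{lem:char}
For any $R>0$ and $\eta>0$, there is a constant $C$ such that, for all $x\in\R^3$ and all Borel functions $\varrho\ge0$ on $[0,R]\times\R^3$,
\[
\int_0^R\!\!\int_{|u|\le R}\varrho\big(s,x_{-s}(x,u)\big)\,du\,ds\le\eta\,\sup\varrho+C\int_0^R\sup_y\int_{|x'-y|\le1}\varrho(s,x')\,dx'\,ds\,.
\]
\end{lemma}

\begin{lemma}\label{lem:infty}
There are $\delta_0>0$ and $c>0$ such that any solution of~\eqref{eq:f} with $X\le\delta_0$ on $[t_1,t_2]$ satisfies, on this interval,
\[
X(t)\lesssim e^{-c(t-t_1)}X(t_1)+\int_{t_1}^te^{-c(t-s)}\,\op D[f(s)]^{1/2}\,ds\,.
\]
\end{lemma}

\begin{proof}
Take $t_1=0$ and choose $c$ such that $e^{-V}\nu\ge2c$. Let $I(t)$ be the last integral, let $Y(t)=\sup_{s\le t}e^{-c(t-s)}X(s)$ and, for $\delta>0$,
\[
A(t)=e^{-ct}X(0)+(\delta+\delta_0)\,Y(t)\,.
\]
Below, $C$ does not depend on $\delta$ or $\delta_0$. We integrate~\eqref{eq:f} along characteristics with the damping $e^{-V}\nu$. Half of this damping absorbs the factor $\bangle v$ lost in~\eqref{Gamma1}, so that
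\begin{equation}\label{Duh}
\bangle v^4|f(t,x,v)|\le C\,A(t)+C\int_0^te^{-2cs}\,\big(\bangle v^4|\op Kf|\big)(t-s,x_{-s},v_{-s})\,ds\,.
\end{equation}
We remove from $\op k$ the regions where $|v|$, $|v-u|$ or $|v-u|^{-1}$ is large. By~\eqref{kernel},
\begin{equation}\label{trunc}
\bangle v^4|\op Kf|\le\delta\,X+\int\op k_\delta(v,u)\,\bangle u^4|f(u)|\,du\,,
\end{equation}
where $\op k_\delta\ge0$ is bounded, vanishes for $|u|>R_\delta$, and $\int\op k_\delta\,du\le C$. Let $\varrho=\int_{|u|\le R_\delta}|f|\,du$. We insert~\eqref{trunc} in~\eqref{Duh}, and the result in~\eqref{trunc}:
\[
\bangle v^4|\op Kf|(t,x,v)\le C\,A(t)+C_\delta\int_0^te^{-2cs}\int_{|u|\le R_\delta}\varrho\big(t-s,x_{-s}(x,u)\big)\,du\,ds\,.
\]
We have $\varrho(t-s,\cdot)\lesssim e^{cs}\,Y(t)$, so that the times $s\ge R$ contribute at most $\delta\,Y(t)$ if $R\ge R_\delta$ is large enough. For $s\le R$ we use Lemma~\ref{lem:char} with $\eta$ small, and~\eqref{uloc}. This gives
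\[
\bangle v^4|\op Kf|(t,x,v)\le C\,A(t)+C_\delta\,I(t)\,.
\]
The functions $e^{ct}A$ and $e^{ct}I$ are nondecreasing. Hence~\eqref{Duh} yields the same bound for $X(t)$, and then for $Y(t)$. If $\delta$ and $\delta_0$ are small, the term $(\delta+\delta_0)\,Y$ is absorbed.
\end{proof}

\subsection{Nonlinear stability (proof of Theorem~\ref{thm:stab})}

Consider a solution with $E\le\delta_0^2$ on $[t_1,t_2]$. Lemma~\ref{lem:infty} and Young's inequality show that
\[
\sup X^2+\int X^2\,dt\lesssim X(t_1)^2+\int\op D[f]\,dt\,.
\]
By~\eqref{Gamma2}, $\|\nu^{-1/2}\Gamma(f,f)\|\lesssim X\,\|f\|\le\delta_0\,X$. After reducing $\delta_0$, Proposition~\ref{prop:hypo} therefore gives $E\lesssim E(t_1)$ on $[t_1,t_2]$. For small $\eps_0$, the local solution can thus be continued indefinitely, and the same estimates show that, for every $t_1\ge0$,
\begin{equation}\label{main}
\sup_{t\ge t_1}E(t)+\int_{t_1}^\infty\big(\op D[f]+X^2+\|g\|^2\big)\,dt\lesssim E(t_1)\,,\qquad g(t):=f(t+1)-f(t)\,.
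\end{equation}

The function $g$ solves the linear equation with $S=e^{-V/2}\,\Gamma\big(f(t+1)+f(t),g\big)$, and
\[
\|\nu^{-1/2}S\|^2\lesssim\big(X(t)^2+X(t+1)^2\big)\,\big(\|g\|^2+\op D[g]\big)\,.
\]
Both $\sup X^2$ and $\int X^2\,dt$ are $O(\eps^2)$, so that this term is absorbed in Proposition~\ref{prop:hypo}. We obtain $\int_{t_1}^\infty\op D[g]\,ds\lesssim\|g(t_1)\|^2$. An average over $t_1\in[0,t]$ and~\eqref{main} give $\int_t^\infty\op D[g]\,ds\lesssim\eps^2/t$. Since $\op D^{1/2}$ is a norm,
\begin{multline*}
\int_t^{t+1}\op D[f]\,ds=\int_t^\infty\big(\op D[f(s)]-\op D[f(s+1)]\big)\,ds\\
\le2\,\Big(\int_t^\infty\op D[g]\,ds\Big)^{\frac12}\Big(\int_t^\infty\op D[f]\,ds\Big)^{\frac12}\lesssim\frac{\eps^2}{\sqrt t}\,.
\end{multline*}
Lemma~\ref{lem:infty} now implies $X(t)\lesssim\eps\,(1+t)^{-1/4}$.

Finally, let $\op S(t)$ be the contraction semigroup on $\rL^2$ of the linearized equation. Proposition~\ref{prop:hypo} gives $t\,\|\op S(t)(\op S(1)-\mathrm{Id})\,\phi\|^2\lesssim\|\phi\|^2$. It also shows that $\op S(1)$ has no fixed vector other than $0$, since a periodic solution with integrable dissipation vanishes. A contraction and its adjoint have the same fixed vectors. Hence $\op S(1)-\mathrm{Id}$ has dense range and $\op S(t)\to0$ strongly. By Proposition~\ref{prop:hypo} again,
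\[
\|f(t)-\op S(t-t_1)f(t_1)\|^2\lesssim\eps^2\int_{t_1}^\infty X^2\,ds\,.
\]
We let $t\to\infty$, then $t_1\to\infty$, and find that $\|f(t)\|\to0$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal decay for short range and Newtonian potentials}\label{Sec:optimal}

From now on we work under the assumptions of Theorem~\ref{thm:rate}, and constants may depend on $V$ and $f_0$.

\subsection{Notations and hydrodynamic modes}

We split $\nabla V=\g_0+\g_1$ with $\g_0=\kappa\,x/|x|^3$. Since $\nabla V$ is bounded, we may increase $q$ and assume that $q\in[\frac65,\frac32)$, so that $q'\in(3,6]$. By Sobolev's inequality, $V+\kappa/|x|-V_\infty\in\rL^{3q/(3-q)}$ for some constant $V_\infty$, which is the limit of the Lipschitz function $V$ at infinity. Up to constant factors in $\op L$ and $\Gamma$, we may take $V_\infty=0$. Then
\begin{equation}\label{V}
\nabla V\in\rL^r\ \ \forall\,r>\tfrac32\,,\qquad V\in\rL^4\,,\qquad\|V\|_{\rL^2(|x|\le R)}\lesssim R^{1/2}\ \ \forall\,R\ge1\,.
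\end{equation}
Let $\dd(t):=\big(\op D[f(t)]+X(t)^2\big)^{1/2}$.

\begin{lemma}\label{lem:GN}
We have $\|\Lambda f\|\lesssim\dd$ and, for $2\le r\le6$ and $s=\frac32-\frac3r$,
\[
\|f\|_r\lesssim\|f\|^{1-s}\,\dd^{\,s}\,.
\]
\end{lemma}

\begin{proof}
In a fixed basis of $\mathrm{Ker}\,\op L$, the coordinates of $\Pi f$ are sums of terms $\phi(V)\,h$ with $\phi$ smooth. If $h_0$ is the part of $h$ with $|\xi|\le1$, then
\[
\|\Lambda(\phi(V)\,h)\|\lesssim\|h-h_0\|+\|\nabla h_0\|+\|\nabla V\|\,\|h_0\|_\infty\lesssim\|\Lambda h\|\,,
\]
which proves the first bound. Now split $f$ with a smooth cut-off in frequency. The low part is $O(\dd)$ in $\rL^6$ by Sobolev's inequality. The high part is $O(\dd)$ in $\rL^2$ and $O(X)$ in $\rL^\infty$. Thus $\|f\|_6\lesssim\dd$, and we interpolate.
\end{proof}

For a function $\phi$ of $x$, with scalar values or values in $\rL^2(dv)$, we call \emph{moment of order $k$} the quantity
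\[
[\phi]_k:=\sup_{\lambda>0}\,\lambda^{-k}\,\|\hat\phi\|_{\rL^2(|\xi|\le\lambda)}\,.
\]
The Hausdorff--Young inequality gives $[\phi]_{3/2}\lesssim\|\phi\|_1$ and $[\phi]_{3/4}\lesssim\|\phi\|_{4/3}$. If $\hat\phi$ is supported in the unit ball, $[\phi]_k$ is nondecreasing in $k\ge0$.

For $\xi\neq0$, complete $n=\xi/|\xi|$ into an orthonormal frame $(n,n_1,n_2)$, measurably in $\xi$. An orthonormal basis of $\mathrm{Ker}\,\op L$ is
\[
\varphi_0=\frac{|v|^2-5}{\sqrt{10}}\,\sqrt M\,,\qquad\varphi_{1,2}=v\cdot n_{1,2}\,\sqrt M\,,\qquad\varphi_\pm=\Big(\frac{|v|^2}{\sqrt{30}}\pm\frac{v\cdot n}{\sqrt2}\Big)\sqrt M\,.
\]
We use the following result of~\cite{EP}, see also~\cite{BU}. \emph{There is $\lambda_0\in(0,1)$ such that, for $0<|\xi|\le\lambda_0$ and $j\in\{0,1,2,+,-\}$, the operator $\op L+i\,v\cdot\xi$ has an eigenfunction $e_j(\xi)$ with eigenvalue $\mu_j(\xi)$ satisfying
\[
|e_j-\varphi_j|_2\lesssim|\xi|\,,\qquad\mu_j=i\,\alpha_j\,|\xi|+\beta_j\,|\xi|^2+O(|\xi|^3)\,,
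\]
where $\alpha_0=\alpha_1=\alpha_2=0$, $\alpha_\pm=\pm\sqrt{5/3}$, $\beta_j>0$ and $\beta_1=\beta_2$.}

The difference $e_j'=e_j-\varphi_j$ solves $(\nu+i\,v\cdot\xi-\mu_j)\,e_j'=\op Ke_j'+(\mu_j-i\,v\cdot\xi)\,\varphi_j$. For $\lambda_0$ small, the factor on the left has modulus $\gtrsim\bangle v$, and~\eqref{kernel} implies
\begin{equation}\label{eig}
|\bangle v\,e_j'|_2+|\nabla_ve_j'|_2\lesssim|\xi|\,.
\end{equation}
Fix $\chi\in C_c^\infty(|\xi|<\lambda_0)$, equal to $1$ near $0$, and define $y_j(t,x)$ by $\hat y_j=\chi\,(\hat f,e_j)$. We separate the \emph{slow modes} $U=(u,\theta)$ from the \emph{sound modes} $Z=(y_+,y_-)$:
\[
\theta=y_0\,,\quad\hat u=\hat y_1\,n_1+\hat y_2\,n_2\,,\quad f_U=\theta\,\varphi_0+u\cdot v\,\sqrt M\,,\quad\hat f_Z=\hat y_+\,\varphi_++\hat y_-\,\varphi_-\,.
\]
These functions may be complex valued, and $\nabla\cdot u=0$. Lemma~\ref{lem:GN} and~\eqref{eig} give
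\begin{equation}\label{UZ}
\|U\|+\|Z\|\lesssim\|f\|\,,\qquad\|\nabla U\|+\|\nabla Z\|+\|f-f_U-f_Z\|\lesssim\dd\,.
\end{equation}
At the initial time, $[y_j(0)]_{3/2}\lesssim\|f_0\|_1$.

\begin{lemma}\label{lem:modes}
There are functions $R_j$, with Fourier transform supported in $|\xi|\le\lambda_0$ and $[R_j]_{7/4}\lesssim\dd+\|f\|_4$, such that
\begin{equation}\label{modes}
\partial_t\hat y_j+\big(i\,\alpha_j\,|\xi|+\beta_j\,|\xi|^2\big)\,\hat y_j=-\,\chi\,\big(\widehat{f\,\nabla V},\nabla_v\varphi_j\big)+\hat R_j\,.
\end{equation}
\end{lemma}

\begin{proof}
We rewrite~\eqref{eq:f} as
\[
\partial_tf+v\cdot\nabla_xf+\op Lf=S:=\nabla V\cdot\nabla_vf+(1-e^{-V})\,\op Lf^\perp+e^{-V/2}\,\Gamma(f,f)\,.
\]
The operator $\op L+i\,v\cdot\xi$ is symmetric for the pairing $(\cdot,\cdot)$, so that $\partial_t\hat y_j+\mu_j\,\hat y_j=\chi\,(\hat S,\varphi_j)+\chi\,(\hat S,e_j')$. The first term on the right is the one displayed in~\eqref{modes}. By~\eqref{eig}, the moment of order $7/4$ of the second one is at most a constant times
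\[
\|f\,\nabla V\|_{\frac43}+\|V f^\perp\|_{\frac43}+\|\nu^{-1}\Gamma(f,f)\|_{\frac43}\lesssim\|\nabla V\|_{\frac{12}7}\,\|f\|_6+\|V\|_4\,\|f^\perp\|+\|f\|\,\|f\|_4\,.
\]
The remainder in $\mu_j$ produces a term $O(|\xi|^2)\,|\xi|\,\hat y_j$, which is covered by~\eqref{UZ}.
\end{proof}

\subsection{A Hardy--Nash inequality}

A computation of Gaussian moments shows that
\[
-\big(f_U\,\g_0,\nabla_v(v_i\sqrt M)\big)=\sqrt{\tfrac25}\,\theta\,(\g_0)_i\,,\qquad-\big(f_U\,\g_0,\nabla_v\varphi_0\big)=-\sqrt{\tfrac25}\,\g_0\cdot u\,.
\]
With $\gamma=\sqrt{2/5}\,\kappa$ and $\mathbb P$ the projection onto divergence free fields, the slow modes are therefore governed by the \emph{Boussinesq operator}
\[
\op A(u,\theta):=\Big(-\beta_1\,\Delta u-\gamma\,\mathbb P\,\frac{\theta\,x}{|x|^3}\,,\ -\beta_0\,\Delta\theta+\gamma\,\frac{x\cdot u}{|x|^3}\Big)\,,
\]
acting on pairs with $\nabla\cdot u=0$. The coupling is skew-symmetric. By Hardy's inequality, the form of $\op A$ is bounded on $\dot\rH^1$, and its real part is equivalent to $\|\nabla U\|^2$. Hence $e^{-t\op A}$ is an analytic semigroup of contractions on $\rL^2$, which extends to $\rH^{-1}$. The moment adapted to $\op A$ is
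\[
\op M[U]:=\sup_{\tau>0}\,\tau^{3/4}\,\|e^{-\tau\op A}U\|\,,
\]
and it satisfies $\op M[e^{-t\op A}U]\le\op M[U]$.

\begin{lemma}\label{lem:HN}
Let $\gamma\in\R$. For all pairs $U\in\rH^1$ and $G\in\rH^{-1}$ whose first component is divergence free,
\[
\|U\|^{2+\frac43}\lesssim\|\nabla U\|^2\,\op M[U]^{\frac43}\quad\text{and}\quad\op M[G]\lesssim[G]_{3/2}\,.
\]
\end{lemma}

We postpone the proof to Appendix~\ref{App:HN}.

\subsection{Moment estimates}\label{Sec:moments}

Fix $T_*\ge1$ and let
\[
N:=1+\sup_{0\le t\le T_*}(1+t)^{3/4}\,E(t)^{1/2}\,.
\]
We want to bound $N$ independently of $T_*$. We write $o(N)$ for any quantity which, for every $\eta>0$, is at most $\eta\,N+C_\eta$, where $C_\eta$ depends neither on $T_*$ nor on the times $t,T\le T_*$ that appear below. Constants are $o(N)$, and so is $o(N)^aN^{1-a}$ for $0<a\le1$.

For $1\le T\le T_*$, let $\Av[\phi]:=\big(\frac1T\int_{T/2}^T|\phi|^2\,dt\big)^{1/2}$. By~\eqref{main},
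\begin{equation}\label{av}
\Av\big[\|f\|\big]+T^{1/2}\,\Av[\dd]\lesssim E(T/2)^{1/2}\lesssim\min\big\{1,N\,T^{-3/4}\big\}\,.
\end{equation}
By H\"older's inequality, $\int_{T/2}^T\|f\|^{1-s}\,\dd^{\,s}\,dt\lesssim T^{1-s/2}\min\{1,N\,T^{-3/4}\}$. We sum over dyadic intervals, using the first bound for bounded $T$ and the second one for large $T$. If $\frac12<s\le1$, the sum is $o(N)$. With Lemma~\ref{lem:GN}, \eqref{UZ} and Sobolev's inequality, we get
\begin{equation}\label{sub}
\int_0^{T_*}\big(\dd+\|f\|_r+\|U\|_r+[R_j]_{7/4}\big)\,dt=o(N)\qquad\forall\,r\in(3,6]\,.
\end{equation}

\begin{remark}
If $\kappa=0$, then $\|f\,\nabla V\|_1\lesssim\|f\|_{q'}$, and~\eqref{modes} and~\eqref{sub} give at once the moment bound $[y_j(t)]_{3/2}=o(N)$ for all five modes. If $\kappa\neq0$, this argument would require the excluded exponent $r=3$. The four lemmas below deal with this difficulty, and are valid for all $\kappa$.
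\end{remark}

\begin{lemma}\label{lem:sound}
There is $r\in(2,3)$ such that $\int_0^{T_*}\|Z\|_r\,dt=o(N)$.
\end{lemma}

\begin{proof}
Let $W(t)$ be the Fourier multiplier $e^{-t(i\alpha_\pm|\xi|+\beta_\pm|\xi|^2)}$. Up to a parabolic scaling, its kernel is the image of a Gaussian by the half wave group at time $\sqrt t$. By the dispersion estimate for waves in $\R^3$, its norm from $\rL^1$ to $\rL^\infty$ is $O(t^{-2})$. By interpolation, its norm from $\rL^{r'}$ to $\rL^r$ is $O(t^{-2+4/r})$. We can keep half of the heat factor to go first from $\rL^p$ to $\rL^{r'}$, for $1<p\le r'$. If $\hat\phi$ is supported in the unit ball, we obtain
\[
\|W(t)\,\phi\|_r\lesssim(1+t)^{-\frac12\left(1+\frac3p-\frac5r\right)}\,\|\phi\|_p\,,\qquad\|W(t)\,\phi\|_r\lesssim(1+t)^{-\frac12\left(\frac{13}4-\frac3r\right)}\,[\phi]_{7/4}\,.
\]
The second bound only uses the heat factor and the embedding $\dot\rH^{3/2-3/r}\subset\rL^r$. We take $p>1$ close to $1$ and $r<3$ close to $3$, so that both rates are integrable.

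The Riesz transforms are bounded on $\rL^p$. Hence the first term on the right of~\eqref{modes} is bounded in $\rL^p$ by a constant times $\|f\,\nabla V\|_p$. By~\eqref{V}, this is $\lesssim\|f\|_{r_1}$ if $r_1>3$ is so close to $3$ that $\frac1p-\frac1{r_1}<\frac23$. The decomposition $e_\pm=\varphi_\pm+e_\pm'$ shows that $y_\pm(0)$ is the sum of a function in $\rL^p$ and of a function with finite moment of order $7/4$. Duhamel's formula and~\eqref{sub} conclude the proof.
\end{proof}

We decompose $f\,\nabla V=f_U\,\g_0+\Xi$, where
\[
\Xi=f_U\,\g_1+f_Z\,\nabla V+(f-f_U-f_Z)\,\nabla V\,.
\]
With $r$ as in Lemma~\ref{lem:sound}, \eqref{V} and~\eqref{UZ} give $\|\Xi\|_1\lesssim\|U\|_{q'}+\|Z\|_r+\dd$. Consequently
\begin{equation}\label{Xi}
\int_0^{T_*}[\Xi]_{3/2}\,dt=o(N)\,.
\end{equation}

\begin{lemma}\label{lem:slow}
We have $\partial_tU+\op AU=G$ with $\int_0^{T_*}[G]_{3/2}\,dt=o(N)$, and
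\[
\Av\big[\|U\|\big]=o(N)\,T^{-3/4}\,.
\]
\end{lemma}

\begin{proof}
By~\eqref{modes}, $G$ consists of the contributions of $R_j$ and $\Xi$, and of the coupling term of $\op AU$ multiplied by $1-\chi(\xi)$. The former are estimated by~\eqref{sub} and~\eqref{Xi}. The latter has no frequencies near $0$, so that its moment of order $3/2$ is bounded by a constant times its $\dot\rH^{-1}$ norm, which is $\lesssim\|\nabla U\|\lesssim\dd$. This proves the bound on $G$. Duhamel's formula and Lemma~\ref{lem:HN} now give
\[
\op M[U(t)]\lesssim[U(0)]_{3/2}+\int_0^t[G]_{3/2}\,ds=o(N)\,,
\]
and then $\|U(t)\|\le o(N)^{2/5}\,\dd(t)^{3/5}$. Since $\Av[\dd]\lesssim N\,T^{-5/4}$ by~\eqref{av}, the result follows from Jensen's inequality.
\end{proof}

The slow modes generate sound through the \emph{total buoyancy force}
\[
\Phi(t):=\gamma\int_{\R^3}\theta(t,x)\,\frac x{|x|^3}\,dx\,.
\]
For $0\le a<\frac12$, splitting at the radius $\|U\|/\|\nabla U\|$ and using Hardy's inequality inside, we find
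\begin{equation}\label{weight}
\int_{\R^3}|x|^{a-2}\,|U|\,dx\lesssim\|U\|^{\frac12+a}\,\|\nabla U\|^{\frac12-a}\,.
\end{equation}
This only bounds $\Phi$ by $1/t$ on average, which is not integrable. The balance of momentum provides the missing cancellation.

\begin{lemma}\label{lem:force}
We have $\Av[\Phi]=o(N)\,T^{-1}$ and $\big|\int_0^t\Phi\,ds\big|=o(N)$ for all $t\le T_*$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{weight} with $a=0$, Lemma~\ref{lem:slow} and~\eqref{av}. The second one is clear for $t\le1$. Let $\op e$ be a unit vector, let $w\in C_c^\infty$ be a divergence free field equal to $\op e$ on the unit ball, and set $w_T=w(\cdot/\sqrt T)$. We have
\[
\|w_T\|\lesssim T^{3/4}\,,\qquad\|\Delta w_T\|+\big\||x|^{-2}(w_T-\op e)\big\|\lesssim T^{-1/4}\,.
\]
A dyadic decomposition in frequency also shows that $|\int\phi\cdot w_T\,dx|\lesssim[\phi]_{3/2}$, uniformly in $T$. We test the equation for $u$ with $w_T$. For $t\in[T/2,T]$,
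\[
\Big|\int_0^t\Phi\cdot\op e\,ds\Big|\lesssim T^{3/4}\,\|U(t)\|+[U(0)]_{3/2}+\int_0^T\big(T^{-1/4}\,\|U\|+[G]_{3/2}\big)\,ds\,.
\]
By Lemma~\ref{lem:slow}, the integral on the right is $o(N)$, and so is the first term for at least one $t\in[T/2,T]$. Since $\int_{T/2}^T|\Phi|\,ds=o(N)$, the bound extends to $t=T$.
\end{proof}

\begin{lemma}\label{lem:Z}
We have $\Av\big[\|Z\|\big]=o(N)\,T^{-3/4}$.
\end{lemma}

\begin{proof}
Let $K\ge1$, $K^2\le T\le T_*$ and $\lambda=K/\sqrt T$. We claim that
\begin{equation}\label{Zlow}
\|\hat Z(t)\|_{\rL^2(|\xi|\le\lambda)}\le C_K\,o(N)\,\lambda^{3/2}\qquad\forall\,t\le T\,.
\end{equation}
In Duhamel's formula for~\eqref{modes}, the initial datum, $R_\pm$ and $\Xi$ contribute $o(N)\,\lambda^{3/2}$. By parity in $v$, the remaining source $(\widehat{f_U\,\g_0},\nabla_v\varphi_\pm)$ is a linear combination of $n\cdot\widehat{\theta\,\g_0}$ and $\widehat{u\cdot\g_0}$. The last function vanishes at $\xi=0$, because $u$ has no flux through spheres. Since $|e^{-ix\cdot\xi}-1|\lesssim|x|^{1/4}|\xi|^{1/4}$, it follows from~\eqref{weight} that this source equals
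\[
c_\pm\,n\cdot\Phi(t)+O\big(|\xi|^{1/4}\,\|U\|^{3/4}\,\dd^{1/4}\big)
\]
for some constants $c_\pm$. By Lemma~\ref{lem:slow} and~\eqref{av}, $\int_0^T\|U\|^{3/4}\,\dd^{1/4}\,ds=o(N)\,T^{1/8}$. The error term thus contributes $K^{1/4}\,o(N)\,\lambda^{3/2}$. We are left with
\[
\int_0^te^{-(t-s)(i\alpha_\pm|\xi|+\beta_\pm|\xi|^2)}\,\Phi(s)\,ds\,,\qquad|\xi|\le\lambda\,.
\]
For $s\le1/\lambda$ the exponential has variation $O(1)$. After an integration by parts, this portion of the integral is $o(N)$ pointwise, by Lemma~\ref{lem:force}. For $s\ge1/\lambda$ we expand $e^{-\beta_\pm(t-s)|\xi|^2}$ in a power series, notice that $(t-s)\,\lambda^2\le K^2$, and apply to each term Plancherel's theorem in the variables $s$ and $|\xi|$. The square of the $\rL^2(|\xi|\le\lambda)$ norm of this portion is at most
\[
C_K\,\lambda^2\int_{1/\lambda}^T|\Phi|^2\,ds\le C_K\,o(N)^2\,\lambda^3\,,
\]
again by Lemma~\ref{lem:force}. This proves~\eqref{Zlow}.

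Nash's splitting $\|Z\|\lesssim\lambda^{-1}\|\nabla Z\|+\|\hat Z\|_{\rL^2(|\xi|\le\lambda)}$ and~\eqref{av} now yield
\[
T^{3/4}\,\Av\big[\|Z\|\big]\le C\,N/K+C_K\,o(N)\,,
\]
where $C$ does not depend on $K$. For $T\le K^2$, the left hand side is at most $C_K$. Since $K$ is arbitrary, the lemma is proved.
\end{proof}

\subsection{Decay in \texorpdfstring{$\rL^2$}{L2} (proof of Theorem~\ref{thm:rate})}

By~\eqref{main}, $E(T)\lesssim E(t)$ for $t\le T$. By~\eqref{UZ}, $E^{1/2}\lesssim\dd+\|U\|+\|Z\|$. Hence, for $1\le T\le T_*$,
\[
T^{3/4}\,E(T)^{1/2}\lesssim T^{3/4}\,\Big(\Av[\dd]+\Av\big[\|U\|\big]+\Av\big[\|Z\|\big]\Big)\,.
\]
The first term is $\lesssim\min\{T^{1/4},N\,T^{-1/2}\}\le N^{1/3}$ by~\eqref{av}. The other two are $o(N)$ by Lemmas~\ref{lem:slow} and~\ref{lem:Z}. Since $E$ is bounded on $[0,1]$, we conclude that $N\le\frac12\,N+C$, with $C$ independent of $T_*$.\qed

\subsection{Optimality of the rate (proof of Theorem~\ref{thm:lower})}

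The density $m=\big(f,(\Ham-\frac52)\sqrt\M\big)$ satisfies $\int m(0)\,dx=\Theta$ and the conservation law $\partial_tm+\nabla\cdot J=0$, where
\[
J=V\,\big(f,v\sqrt\M\big)+e^{-V/2}\,(f,\op L\psi)\,,\qquad\psi:=\op L^{-1}\Big(\tfrac12\,v\,(|v|^2-5)\sqrt M\Big)\,.
\]
The vector $\psi$ is well defined since $v\,(|v|^2-5)\sqrt M$ is orthogonal to $\mathrm{Ker}\,\op L$. As in~\eqref{eig}, $\bangle v\psi$ and $\nabla_v\psi$ are in $\rL^2(dv)$. By~\eqref{eq:f},
\[
e^{-V/2}\,(f,\op L\psi_i)=\big(\Gamma(f,f),\psi_i\big)-e^{V/2}\,\Big(\partial_t(f,\psi_i)+\nabla_x\cdot(f,v\,\psi_i)+\nabla V\cdot(f,\nabla_v\psi_i)\Big)\,.
\]
Let $\phi\in C_c^\infty(\R^3)$ be equal to $1$ near $0$ and $\phi_R=\phi(\cdot/R)$, with $R\ge1$. We test the conservation law with $\phi_R$, insert the last identity and integrate by parts. Using~\eqref{V} and~\eqref{Gamma2}, we find
\[
\Big|\int\phi_R\,\big(m(t)-m(0)\big)\,dx\Big|\lesssim\frac{\|f_0\|_1}R+R^{1/2}\,\|f(t)\|+\int_0^t\Big(\frac{\|f\|}{R^{1/2}}+\frac{\|f\|^2}R\Big)\,ds\,.
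\]
Take $R=K\sqrt t$. By Theorem~\ref{thm:rate}, the upper limit of the right hand side as $t\to\infty$ is $O(K^{-1/2})$. For $K$ large and fixed, and all large $t$, we obtain
\[
\tfrac12\,|\Theta|\le\Big|\int\phi_R\,m(t)\,dx\Big|\lesssim R^{3/2}\,\|f(t)\|=K^{3/2}\,t^{3/4}\,\|f(t)\|\,,
\]
which is the announced lower bound.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{A Korn inequality in space and time}\label{App:Korn}

We prove Lemma~\ref{lem:Korn}. Let $\zeta=(\omega,\xi)$ and $\rho(\zeta)=\bangle\zeta^{-1}\sum_i|\hat r_i(\zeta)|$. The trace free part of $\xi\otimes\hat b+\hat b\otimes\xi$ has squared norm $2\,|\xi|^2|\hat b|^2+\frac23\,|\xi\cdot\hat b|^2$. Hence $|\xi|\,|\hat b|+|\omega|\,|\hat c|\lesssim|\hat r_2|$. This gives the first claim, and
\[
|\xi|\,|\hat b|+|\zeta|\,|\hat c|\lesssim\bangle\zeta\,\rho\,.
\]
To estimate $a$ and $b$, we fix $\omega$, keep the same letters for the partial Fourier transforms in time, and set $\rho_\omega=\|\rho(\omega,\cdot)\|$. Let $\omega_0\ge1$.

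\smallskip\noindent$\bullet$ \emph{The case $|\omega|\ge\omega_0$.} If $|\xi|\ge|\omega|$, then $|\hat b|\lesssim\rho$, and $|\hat a|\lesssim\rho$ by the definition of $r_3$. If $|\xi|\le|\omega|$, then $r_4$ and $r_3$ give successively
\[
|\hat a|\lesssim\rho+|\omega|^{-1}\,|\widehat{\nabla V\cdot b}|\,,\qquad|\hat b|\lesssim\rho+|\hat a|\,.
\]
All these constants are absolute. If $\omega_0$ is large compared with $\|\nabla V\|_\infty$, we obtain $\|a\|+\|b\|\lesssim\rho_\omega$.

\smallskip\noindent$\bullet$ \emph{The case $|\omega|\le\omega_0$.} Now $\bangle\zeta\approx\bangle\xi$, and $|\hat a|+|\hat b|\lesssim\rho$ for $|\xi|\ge1$ as above. The parts $a_0$ and $b_0$ with $|\xi|\le1$ therefore satisfy
\[
\|\nabla b_0\|+\|i\omega\,b_0+\nabla a_0\|+\|i\omega\,a_0-\nabla V\cdot b_0\|_{\rH^{-1}(\R^3)}\lesssim\rho_\omega\,.
\]
Let $B=\|a_0\|+\|b_0\|$. We first test \emph{without weight}:
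\[
i\omega\,\|b_0\|^2=\int(i\omega\,b_0+\nabla a_0)\cdot\overline{b_0}\,dx+\int a_0\,\nabla\cdot\overline{b_0}\,dx=O(\rho_\omega\,B)\,.
\]
In particular, $\|b_0\|\,\|\nabla a_0\|\lesssim|\omega|\,\|b_0\|^2+\rho_\omega\,B\lesssim\rho_\omega\,B$. Then we test \emph{with the weight $e^{-V}$}:
\[
i\omega\int e^{-V}|a_0|^2\,dx=\int(i\omega\,a_0-\nabla V\cdot b_0)\,e^{-V}\,\overline{a_0}\,dx+\int e^{-V}\big(\overline{a_0}\,\nabla\cdot b_0+b_0\cdot\nabla\overline{a_0}\big)\,dx\,.
\]
The right hand side is also $O(\rho_\omega\,B)$, since $\|e^{-V}a_0\|_{\rH^1}\lesssim\|a_0\|$. As $V$ is bounded, the two estimates add up to $|\omega|\,B^2\lesssim\rho_\omega\,B$. Thus $|\omega|\,B\lesssim\rho_\omega$, and then $\|\nabla a_0\|\lesssim\rho_\omega$.

\smallskip In both cases, $\int|\zeta|^2\bangle\zeta^{-2}|\hat h|^2\,d\xi\lesssim\rho_\omega^2$. An integration in $\omega$ ends the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
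\section{A Hardy--Nash inequality for the Boussinesq operator}\label{App:HN}

\subsection{Regularity at the origin}

We eliminate the pressure as in the theory of convection in a sphere~\cite{Cha}, and then use Kondrat'ev's method~\cite{Kon}.

\begin{proposition}\label{prop:reg}
For every $\gamma\in\R$, there is $s\in(\frac32,2)$ such that the domain of $\op A$ in $\rL^2$ is contained in $\rH^s$.
\end{proposition}

\begin{proof}
This is clear if $\gamma=0$. Let $\gamma\neq0$, $U=(u,\theta)\in\rH^1$ and $\op AU=(G_1,G_2)\in\rL^2$. Set $r=|x|$ and $w=x\cdot u$. The operator $x\cdot\mathrm{curl}\,\mathrm{curl}$ annihilates gradients, maps a divergence free field $G$ to $-\Delta(x\cdot G)$, and maps $\phi\,x$ to $-\Delta_{\mathbb S^2}\phi$. Hence, on $\R^3\setminus\{0\}$,
\[
\beta_1\,\Delta^2w+\gamma\,r^{-3}\,\Delta_{\mathbb S^2}\theta=-\Delta(x\cdot G_1)\,,\qquad\gamma\,r^{-3}\,w-\beta_0\,\Delta\theta=G_2\,.
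\]
We put $r=e^\tau$, $w=r^{1/2}\,\psi$, $\theta=r^{-1/2}\,\phi$, $g_1=r^{3/2}\,x\cdot G_1$ and $g_2=r^{5/2}\,G_2$. By Hardy's inequality, $\psi$ and $\phi$ belong to $\rL^2(\R\times\mathbb S^2)$. So do $e^{-\tau}g_1$ and $e^{-\tau}g_2$. On spherical harmonics of degree $\ell\ge1$, with $z=\partial_\tau$ and $P(z)=z^2-(\ell+\frac12)^2$, the system becomes
\[
\begin{pmatrix}\beta_1\,P(z+1)\,P(z-1)&-\gamma\,\ell(\ell+1)\\\gamma&-\beta_0\,P(z)\end{pmatrix}\begin{pmatrix}\psi\\\phi\end{pmatrix}=\begin{pmatrix}-P(z-1)\,g_1\\g_2\end{pmatrix}.
\]
The determinant of the matrix is
\[
\Delta_\ell(z)=\beta_0\,\beta_1\prod_{m\in\{\ell-\frac12,\,\ell+\frac12,\,\ell+\frac32\}}(m^2-z^2)+\gamma^2\,\ell(\ell+1)\,.
\]

Let $z=\eta+iy$ with $0\le\eta\le\frac12$. We have $m^2-z^2=m^2-\eta^2+y^2-2i\eta y$ and $m^2-\eta^2+y^2\ge2\,|y|\sqrt{m^2-\eta^2}$. Each factor of the product is therefore either zero or has an argument of size at most $\arcsin\frac1{2m}$. Since
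\[
\tfrac\pi2+\arcsin\tfrac13+\arcsin\tfrac15<\pi\,,
\]
the product is never a negative real number. Thus $\Delta_\ell(z)\neq0$, \emph{whatever the size of $\gamma$}. Moreover, $|\Delta_\ell(z)|\approx(\ell+|z|)^6$ when $0\le\eta\le1$ and $\ell+|z|$ is large. By compactness, there is $\eta_0\in(\frac12,1)$ such that $|\Delta_\ell(z)|\gtrsim(\ell+|z|)^6$ for all $\ell\ge1$ and $0\le\eta\le\eta_0$. In this strip, the inverse matrix is holomorphic, its first column is $O((\ell+|z|)^{-4})$ and its second column is $O((\ell+|z|)^{-2})$.

We multiply the nonradial part of $(\psi,\phi)$ by a smooth function of $\tau$, equal to $1$ for $\tau\le0$ and to $0$ for $\tau\ge1$. The commutators have compact support. The new right hand side, multiplied by $e^{-\eta\tau}$, is thus bounded in $(\rH^{-4}\times\rH^{-2})(\R\times\mathbb S^2)$, uniformly in $\eta\in[0,1]$. It follows that the transform $\int e^{-z\tau}(\cdot)\,d\tau$ of the truncated solution extends holomorphically from the line $\eta=0$ to the strip $0\le\eta\le\eta_0$, with a uniform $\rL^2$ bound on vertical lines. By the Paley--Wiener theorem, the truncated solution multiplied by $e^{-\eta_0\tau}$ is in $\rL^2$.

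Let $s=1+\eta_0$ and let $\bar\theta$ be the spherical mean of $\theta$. Divergence free fields have no flux through spheres. Hence $w$ has no radial part, and $\bar\theta$ does not contribute to $\mathbb P(\theta\,x/r^3)$. We have shown that $r^{-s}(\theta-\bar\theta)$ and $r^{-s-1}w$ belong to $\rL^2(\R^3)$, the region $r\ge1$ being harmless. The functions $(\theta-\bar\theta)\,x/r^3$ and $w/r^3$ are thus in $r^{s-2}\,\rL^2$, which is contained in $\dot\rH^{s-2}$ by the dual of Hardy's inequality of order $2-s$. Therefore $\Delta U\in\rH^{s-2}$ and $U\in\rH^s$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:HN}}

The adjoint $\op A^*$ is obtained by changing $\gamma$ into $-\gamma$. By analyticity, Proposition~\ref{prop:reg} and the closed graph theorem, $e^{-\op A^*}$ is bounded from $\rL^2$ to $\rH^s$. Since $\op A$ scales like the Laplacian, we get by duality
\begin{equation}\label{smooth}
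\|e^{-\tau\op A}G\|\lesssim\tau^{-k/2}\,\big\||\xi|^{-k}\,\hat G\big\|\qquad\forall\,\tau>0\,,\quad0\le k\le s\,.
\end{equation}
We apply this to the dyadic blocks of $G$, with $k=0$ or $k=s$. As $s>3/2$,
\[
\|e^{-\tau\op A}G\|\lesssim[G]_{3/2}\sum_{j\in\mathbb Z}2^{3j/2}\min\big\{1,(2^j\sqrt\tau)^{-s}\big\}\lesssim\tau^{-3/4}\,[G]_{3/2}\,,
\]
which is the second inequality. Next, \eqref{smooth} with $k=1$ and $\|\op AU\|_{\dot\rH^{-1}}\lesssim\|\nabla U\|$ give
\[
\|U\|\le\int_0^\tau\|e^{-t\op A}\op AU\|\,dt+\|e^{-\tau\op A}U\|\lesssim\tau^{1/2}\,\|\nabla U\|+\tau^{-3/4}\,\op M[U]\,.
\]
The first inequality follows by optimizing in $\tau$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averages along characteristics}\label{App:char}

We prove Lemma~\ref{lem:char}, which is a version, uniform in $x\in\R^3$, of the change of variables used in~\cite{Kim} after Asano. The matrix $J(s)=\partial_ux_{-s}(x,u)$ solves
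\[
J''=-B(s)\,J\,,\qquad J(0)=0\,,\qquad J'(0)=-\mathrm{Id}\,,
\]
where $B$ is symmetric and $|B|\le\|\nabla^2V\|_\infty$.

For any measurable $B$ with these two properties, the zeros of $\det J$ are isolated. We recall the classical argument. The matrix $J^TJ'$ is symmetric. Suppose that $J(s_n)\,\op e_n=0$, with unit vectors $\op e_n\to\op e$ and $s_n\to s_0$, $s_n\neq s_0$. Then $J(s_0)\,\op e=0$, and
\[
0=J(s_n)\,\op e_n\cdot J'(s_0)\,\op e=J'(s_0)\,\op e_n\cdot J(s_0)\,\op e+(s_n-s_0)\,\big(|J'(s_0)\,\op e|^2+o(1)\big)\,.
\]
Hence $J'(s_0)\,\op e=0$, so that $J\op e$ vanishes identically, a contradiction.

Let $\sigma(J)$ be the least singular value of $J$. The admissible functions $B$ form a weakly-$*$ compact set, and $J$ depends continuously on $B$, uniformly on $[0,R]$. Therefore the measure of $\{s\in[0,R]:\sigma(J(s))\le\delta\}$ tends to $0$ with $\delta$, uniformly in $B$.

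By (H1), $x_{-s}$ and $J$ are Lipschitz in $u$, uniformly in $x$ and in $s\in[0,R]$. We cover the ball $|u|\le R$ by disjoint cubes contained in $|u|\le R+1$. We take them so small that, on each cube, $J$ varies by at most $\delta/2$ and $x_{-s}$ by at most $1$. Their number depends only on $R$, $\delta$ and the $C^3$ norm of $V$. The times at which $\sigma(J)\le\delta$ at the center of a cube contribute at most $\eta\,\sup\varrho$ in total, if $\delta$ is small enough. At any other time, $u\mapsto x_{-s}(x,u)$ is injective on the cube, its Jacobian is at least $(\delta/2)^3$ in absolute value, and its image lies in a unit ball. A change of variables completes the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
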